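\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calG}{\mathcal G}
\newcommand{\calD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_{\mathrm n}}
\newcommand{\fluct}{\operatorname{fluct}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A spectral gap by integration by parts]{Fluctuations through a spectral gap: a short proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
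We consider a rotation invariant planar Coulomb gas at $\beta=2$ whose droplet is disconnected by an annular gap. Ameur, Charlier and Cronvall proved that a smooth radial linear statistic supported near the gap fluctuates like the sum of a Gaussian and an independent discrete Gaussian, the latter oscillating with the number $n$ of particles. We give a short, self-contained proof of their theorem, based on one integration by parts on the real line. It uses neither asymptotics for the correlation kernel nor an expansion of the free energy. It also needs less smoothness, and it improves the remainder in the cumulant generating function from $\bigO(n^{-1/2}\log^5 n)$ for $|t|\le\log n$ to $\bigO((1+|t|)^3/n)$ for $|t|\le n^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coulomb gases with a gap in the droplet}
When the droplet of a Coulomb gas is disconnected, the number of particles near a given component is random, even for large $n$. For radial potentials, the effect of this on smooth linear statistics was determined by Ameur, Charlier and Cronvall in \cite[Theorem 1.6]{ACC}. The aim of this note is to prove that theorem by elementary calculus. We start by describing the setting.

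\subsubsection{Background from potential theory}
We write $dA=dxdy/\pi$ and $\Delta=\partial\bar\partial$. Let $Q:\C\to\R$ be lower semicontinuous, with $Q(z)-2\log|z|\to\infty$ as $z\to\infty$. The \emph{equilibrium measure} $\sigma$ is the unique minimizer of
$$\iint\log\frac1{|z-w|}\,d\mu(z)\,d\mu(w)+\int Q\,d\mu$$
among compactly supported probability measures, and its support $S$ is the \emph{droplet}. We suppose that $Q$ is $C^2$ near $S$. By Frostman's theorem \cite[Theorems I.1.3 and II.1.3]{ST}, $d\sigma=\Delta Q\cdot\mathbf 1_S\,dA$, and for a suitable constant $\gamma$ the \emph{obstacle function}
\begin{equation}\label{obst}
\check Q(z)=\gamma+\int\log|z-w|^2\,d\sigma(w)
\end{equation}
agrees with $Q$ on $S$. As in \cite{ACC}, we assume that $Q>\check Q$ everywhere on $\C\setminus S$.

\subsubsection{Potentials and test functions}\label{class}
From now on $Q$ is radially symmetric, $S$ is a finite union of non-degenerate concentric annuli (the innermost may be a disc), and
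$$G=\{r_1<|z|<r_2\}$$
is the component of $\C\setminus S$ between two of them. We assume that $Q$ is $C^5$ near $\partial G$ and that $\Delta Q>0$ on $\partial G$.

Fix radii $0<\rho_1<r_1$ and $\rho_2>r_2$ such that the collars $\{\rho_1\le|z|\le r_1\}$ and $\{r_2\le|z|\le\rho_2\}$ lie in $S$, and such that $Q$ is $C^5$ with $\Delta Q>0$ in a neighbourhood of them. Any $\rho_1,\rho_2$ close enough to $r_1,r_2$ will do. Our test function $\lambda(z)=\lambda(|z|)$ is real-valued and $C^4$, with compact support in $\{\rho_1<|z|<\rho_2\}$.

\subsubsection{The ensemble}
The Coulomb gas is a sample $\{z_j\}_1^n$ from the probability measure
$$\frac1{Z_n}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^ne^{-nQ(z_j)}\,dA(z_j),$$
where it is understood that $Z_n<\infty$. With $\sigma(\lambda)=\int\lambda\,d\sigma$, we put
$$\fluct_n\lambda=\sum_{j=1}^n\lambda(z_j)-n\sigma(\lambda),\qquad F_{n,\lambda}(t)=\log\E_n\,e^{t\fluct_n\lambda}.$$

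\subsection{Oscillatory fluctuations}
\begin{defn}
For $\alpha\in\R$ and $0<u<1$, the \emph{discrete normal distribution} $dN(\alpha,u)$ is the probability distribution on $\Z$ whose mass at $k$ is proportional to $u^{(k-\alpha)^2/2}$.
\end{defn}

Let $\tau_*=\sigma(\{|z|\le r_1\})$; this number is called $B/2$ in \cite{ACC}. Write $n\tau_*=m+x$ with $m\in\Z$ and $0\le x<1$, and set
\begin{equation}\label{params}
u=\Big(\frac{r_1}{r_2}\Big)^2,\qquad
\alpha=x+\frac{\log\frac{\Delta Q(r_2)}{\Delta Q(r_1)}}{4\log\frac{r_2}{r_1}},\qquad
\kappa=\lambda(r_1)-\lambda(r_2).
\end{equation}
With $\dn$ denoting the normal derivative out of $S$, define
\begin{gather*}
e_\lambda=\frac12\int_S\lambda\,\Delta\log\Delta Q\,dA+\frac1{8\pi}\int_{\partial S}\Big(\dn\lambda-\lambda\frac{\dn\Delta Q}{\Delta Q}\Big)|dz|,\qquad \hat e_\lambda=\kappa(\alpha-x),\\
v_\lambda=-\int_S\lambda\,\Delta\lambda\,dA,\qquad
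\hat v_\lambda=\frac{r_1\lambda(r_1)\lambda'(r_1)-r_2\lambda(r_2)\lambda'(r_2)}2.
\end{gather*}
The integrands are taken to be zero off the support of $\lambda$. We shall prove the following.

\begin{thm}\label{main}
Let $Q$ and $\lambda$ be as in \ref{class}. Let $X_n\sim dN(\alpha,u)$ and $Y_n=\kappa(X_n-\alpha)$. Then, as $n\to\infty$,
\begin{equation}\label{cgf}
F_{n,\lambda}(t)=t(e_\lambda+\hat e_\lambda)+\frac{t^2}2(v_\lambda+\hat v_\lambda)+\log\E\,e^{tY_n}+\bigO\Big(\frac{(1+|t|)^3}n\Big),
\end{equation}
uniformly for real $t$ with $|t|\le n^{1/3}$.
\end{thm}

This contains \cite[Theorem 1.6]{ACC}, where $Q$ (near $\partial G$) and $\lambda$ are of class $C^6$, $|t|\le\log n$, and the remainder is $\bigO(n^{-1/2}\log^5n)$.

\begin{rem}
Put $\ell=2\log(r_2/r_1)$ and $\theta(z;\tau)=\sum_{k\in\Z}e^{2\pi ikz+\pi ik^2\tau}$. Completing the square and using Poisson summation, one obtains the alternative form of the oscillatory term given in \cite{ACC},
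$$\log\E\,e^{tY_n}=\frac{t^2\kappa^2}{2\ell}+\log\frac{\theta(\alpha+t\kappa/\ell;\,2\pi i/\ell)}{\theta(\alpha;\,2\pi i/\ell)}.$$
We will not need it.
\end{rem}

\subsubsection{Strategy of the proof}
In the variable $y=\log|z|^2$, the moment generating function is a product of $n$ expectations on the line. Near a minimum $w$ of the relevant phase $V$, we write a function $g$ as $g(w)+V'v$ and integrate by parts. This one identity supplies all the asymptotics we need. Summing the result by the midpoint rule gives the Gaussian terms in \eqref{cgf}.

For indices $j$ near $n\tau_*$, the two edges of the gap compete. We freeze the phase at $j=n\tau_*$ and treat the rest of the exponent as part of the test function. The odds between the two edges are then seen to form an approximately geometric sequence in $j$, and this gives the discrete Gaussian.

\subsection{Comparison with earlier work}
The proof in \cite{ACC} finds the one-point function of a perturbed ensemble near both edges, including its term of order $\sqrt n$. It combines this with the bulk expansion of the Bergman kernel and then integrates. The kernel asymptotics in \cite{ACC}, and the results there on real parts of analytic functions, are of separate interest. We neither use nor reprove them.

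The work closest to ours is the second proof by the same authors \cite[Theorem 1.1 and Corollary 1.2]{ACC2}, which builds on Byun, Kang and Seo \cite{BKS}. It expands the free energy up to the constant term, using Laplace's method with its correction term and the Euler--Maclaurin formula, and then subtracts two such expansions. It allows radial test functions that are not localized near a gap, but it requires $C^6$-smoothness and $\Delta Q>0$ near the whole droplet. For fixed $t$, its remainder is $\bigO(1/n)$ if $0\notin S$. If $S$ contains a central disc the remainder is $\bigO(n^{-1/12}\log^3n)$, which is weaker than that of \cite{ACC}. Extensions to certain non-radial potentials and to gaps containing outposts are found in \cite{AC} and \cite{N}, respectively.

We share two things with \cite{ACC2}. One is the product formula \eqref{prod}, which goes back to Kostlan \cite{Ko} and was applied to radial statistics by Rider \cite{R}. The other is the idea of factoring out the dominant peak, so that a $q$-product remains; see also Charlier \cite{C}, and Kemp \cite{Ke} for the link with the discrete normal distribution. The simplification lies in how the factors are analysed. We never compute the correction term of an individual norm, we never go near the origin or the other edges, and we never follow a subdominant peak as it moves with $j$.

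Our integration by parts is a one-particle form of the loop equation, or Ward identity, of \cite{J,AHM}. It is also the basic device of Stein's method \cite{St}, which has been used to control Laplace approximations in \cite{KGB}, for example.

\begin{rem}
It was suggested in \cite{ACC} that the true order of the remainder is $n^{-1/2}$. Theorem \ref{main} shows that it is smaller, as was known from \cite{ACC2} when $0\notin S$. A term of size $|t|^3/n$ is to be expected, since for connected droplets the third cumulant is typically of order $1/n$; see \cite{DLMS,BLS}.
\end{rem}

\subsection{Plan of this paper}
In Section \ref{sec2} we split $F_{n,\lambda}$ into two sums of one-dimensional integrals and carry out the integration by parts. In Section \ref{sec3} we evaluate the two sums and prove Theorem \ref{main}.

Throughout, $n$ is large, $|t|\le n^{1/3}$, and $M=1+|t|$. The positive constants $c,C$, which may change from line to line, and all $\bigO$-constants depend only on $Q$, $\lambda$ and the intervals fixed below.

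\section{Preparations}\label{sec2}

\subsection{The logarithmic coordinate}
Put $y=\log|z|^2$ and $y_i=\log r_i^2$, and define
$$\varphi(y)=Q(z),\qquad \psi(y)=\check Q(z),\qquad h(y)=\lambda(z).$$
For a radial function $f$, integration over the angle turns $dA$ into $e^y\,dy$ and $\Delta f\,dA$ into $f_{yy}\,dy$. In particular $\varphi''=e^y\Delta Q$, and $\sigma$ becomes $\varphi''\,dy$ on the droplet.

By uniqueness $\sigma$ is radial, so \eqref{obst} reads $\psi(y)=\gamma+\int\max\{y,\log|w|^2\}\,d\sigma(w)$. Hence $\psi$ is convex and $C^1$, with
$$\psi'(y)=\sigma(\{|w|^2\le e^y\}).$$
Thus $\psi$ is affine with slope $\tau_*$ on $[y_1,y_2]$. Also $\varphi\ge\psi$, with equality exactly on the droplet.

Let $a=\log\rho_1^2$ and $b=\log\rho_2^2$. Choose $\eps>0$ so small that the intervals
$$J_1=[a,y_1+\eps],\qquad J_2=[y_2-\eps,b]$$
are disjoint, and that $\varphi$ is $C^5$ with $\varphi''>0$ on both. On $\Sigma:=[a,y_1]\cup[y_2,b]$ we have $\varphi=\psi$ and $\varphi'=\psi'$. Finally, fix $a'\in(a,y_1)$ and $b'\in(y_2,b)$ with $\supp h\subset(a',b')$, and put
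$$\calJ=\{j\in\Z:\ \varphi'(a')\le j/n\le\varphi'(b')\}.$$
Note that $0<\varphi'(a')<\tau_*<\varphi'(b')<1$, so $\calJ\subset\{1,\dots,n\}$.

\subsection{Reduction to two wells}
Expand the Vandermonde determinant and its conjugate, and use that the monomials are orthogonal for every radial weight. This gives
\begin{equation}\label{prod}
\E_n\,e^{t\sum_j\lambda(z_j)}=\prod_{j=1}^n\frac{I_j(t)}{I_j(0)},\qquad
I_j(t)=\int_\R e^{jy-n\varphi(y)+th(y)}\,dy.
\end{equation}
Let $A_j(t)$ and $B_j(t)$ be the integrals of the same function over $J_1$ and $J_2$, respectively.

\begin{lem}\label{loc}
Uniformly for $1\le j\le n$,
$$I_j(t)=(1+\bigO(e^{-cn}))\cdot\begin{cases}A_j(t)+B_j(t),& j\in\calJ,\\ I_j(0),& j\notin\calJ.\end{cases}$$
\end{lem}

\begin{proof}
Let $\tau=j/n$. If $j\in\calJ$, pick $w\in[a',y_1]\cup[y_2,b']$ with $\psi'(w)=\tau$. If $\tau<\psi'(a')$ take $w=a'$, and if $\tau>\psi'(b')$ take $w=b'$. Up to a factor independent of $y$ and $t$, the integrand in \eqref{prod} is $e^{-nV+th}$, where
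\begin{equation}\label{split}
V(y)=\varphi(y)-\varphi(w)-\tau(y-w)=(\varphi-\psi)(y)+\int_w^y(\psi'-\tau).
\end{equation}
Since $V$ vanishes at $w$ and is uniformly Lipschitz on $J_1$ and $J_2$, we have $\int_{J_1\cup J_2}e^{-nV}\ge c/n$. Moreover $|th|\le Cn^{1/3}$. It is therefore enough to show that $V\ge c(1+|y|)$ off $J_1\cup J_2$ when $j\in\calJ$, and that $V\ge c$ on $\supp h$ when $j\notin\calJ$.

If $j\in\calJ$, both terms on the right of \eqref{split} are non-negative. On $[y_1+\eps,y_2-\eps]$ the first is positive and lower semicontinuous, hence at least $c$. For $y\ge b$ the second is at least
$$\int_{b'}^y(\psi'-\psi'(b'))\ge c(1+|y|),$$
because $\psi'$ is non-decreasing on $\R$ and strictly increasing on $[b',b]$. The case $y\le a$ is symmetric.

If $\tau<\psi'(a')$, then $V(y)\ge\int_{a'}^y(\psi'-\psi'(a'))\ge c$ on $\supp h$, since this is a compact subset of $(a',b')$ and $\psi'$ is strictly increasing near $a'$. The case $\tau>\psi'(b')$ is symmetric.
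\end{proof}

We factor out $A_j$ from $A_j+B_j$ when $j\le m$, and $B_j$ when $j>m$. By \eqref{prod} and Lemma \ref{loc},
\begin{equation}\label{decomp}
F_{n,\lambda}(t)=\calG_n(t)+\calD_n(t)-\calD_n(0)+\bigO(e^{-cn}),
\end{equation}
where, with all sums restricted to $j\in\calJ$,
\begin{align*}
\calG_n(t)&=\sum_{j\le m}\log\frac{A_j(t)}{A_j(0)}+\sum_{j>m}\log\frac{B_j(t)}{B_j(0)}-tn\sigma(\lambda),\\
\calD_n(t)&=\sum_{j\le m}\log\Big(1+\frac{B_j(t)}{A_j(t)}\Big)+\sum_{j>m}\log\Big(1+\frac{A_j(t)}{B_j(t)}\Big).
\end{align*}

\subsection{Integration by parts in one well}
Suppose that either $J=J_1$ and $w\in[a',y_1]$, or $J=J_2$ and $w\in[y_2,b']$. Then $w$ stays away from the endpoints of $J$, and
$$V(y)=\varphi(y)-\varphi(w)-\varphi'(w)(y-w)\ge c(y-w)^2,\qquad y\in J.$$
We write $\|\cdot\|_k$ for the norm in $C^k(J)$.

\begin{lem}\label{well}
Let $f\in C^4(J)$ be real-valued with $M_f:=1+\|f\|_4\le n^{2/3}$, and put
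$$K[f]=\frac12\Big(\frac{f'}{\varphi''}\Big)'+\frac{(f')^2}{2\varphi''}.$$
Then, uniformly in $w$ and $f$,
\begin{align}
\log\frac{\int_Je^{-nV+f}}{\int_Je^{-nV}}&=f(w)+\frac{K[f](w)}n+\bigO\Big(\frac{M_f^3}{n^2}\Big),\label{ratio}\\
\log\int_Je^{-nV+f}&=f(w)+\frac12\log\frac{2\pi}{n\varphi''(w)}+\bigO\Big(\frac{M_f^2}n\Big).\label{mass}
\end{align}
\end{lem}

\begin{proof}
For $0\le s\le1$, let $\langle\cdot\rangle_s$ be the mean with respect to the probability density on $J$ proportional to $e^{-nV+sf}$. The normalizing constant is at least $ce^{-M_f}/n$, so this density is $\bigO(e^{-cn})$ at the endpoints of $J$.

Given $g\in C^2(J)$, put
$$v(y)=\frac{g(y)-g(w)}{V'(y)}=\frac{\int_0^1g'(w+\xi(y-w))\,d\xi}{\int_0^1\varphi''(w+\xi(y-w))\,d\xi},\qquad Tg=v'+sf'v.$$
The second expression for $v$ shows that $\|Tg\|_{k-2}\le CM_f\|g\|_k$ for $k=2,4$. It also shows that $v=g'/\varphi''$ and $v'=\frac12(g'/\varphi'')'$ at the point $w$. Integrating the derivative of $ve^{-nV+sf}$ over $J$, we get the basic identity
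\begin{equation}\label{ward}
\langle g\rangle_s-g(w)=\langle V'v\rangle_s=\frac1n\langle Tg\rangle_s+\bigO(e^{-cn}\|g\|_2).
\end{equation}
In particular $\langle g\rangle_s=g(w)+\bigO(M_f\|g\|_2/n)$. If $g\in C^4(J)$, we may apply this estimate to $Tg$ on the right of \eqref{ward}, and obtain
\begin{equation}\label{twice}
\langle g\rangle_s=g(w)+\frac1n\Big[\frac12\Big(\frac{g'}{\varphi''}\Big)'+s\frac{f'g'}{\varphi''}\Big](w)+\bigO\Big(\frac{M_f^2\|g\|_4}{n^2}\Big).
\end{equation}
The left side of \eqref{ratio} equals $\int_0^1\langle f\rangle_s\,ds$, so \eqref{ratio} follows by taking $g=f$.

By \eqref{ratio}, it suffices to prove \eqref{mass} for $f=0$. Regard $n$ as a real parameter and take $g=V$ in \eqref{twice}. This gives $\langle V\rangle_0=\frac1{2n}+\bigO(n^{-2})$, that is,
$$\frac d{dn}\log\Big(\sqrt n\int_Je^{-nV}\Big)=\bigO(n^{-2}).$$
By dominated convergence, $\sqrt n\int_Je^{-nV}\to\sqrt{2\pi/\varphi''(w)}$ as $n\to\infty$. Integrating from $n$ to $\infty$ yields \eqref{mass}.
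\end{proof}

\section{Fluctuations near the gap}\label{sec3}

\subsection{The Gaussian part}
\begin{lem}\label{gauss}
We have $\calG_n(t)=t(e_\lambda-\kappa x)+\frac{t^2}2(v_\lambda+\hat v_\lambda)+\bigO(M^3/n)$.
\end{lem}

\begin{proof}
For $i=1,2$, define $H_i$ on the interval $\varphi'(J_i)$ by
$$H_i(\varphi'(y))=th(y)+\frac1nK[th](y),\qquad y\in J_i.$$
The $C^2$-norm of $H_i$ is $\bigO(M)$. Apply \eqref{ratio} with $f=th$ and $\varphi'(w)=j/n$. Up to $\bigO(M^3/n^2)$, the $j$-th term of $\calG_n(t)$ equals $H_1(j/n)$ if $j\le m$, and $H_2(j/n)$ if $j>m$.

The function $H_1$ vanishes near $\varphi'(a')$ and is defined in a neighbourhood of $\tau_*$. Since $m+\frac12=n\tau_*+\frac12-x$, the midpoint rule gives
\begin{align*}
\sum_{j\in\calJ,\,j\le m}H_1(j/n)&=n\int_{\varphi'(a')}^{(m+1/2)/n}H_1+\bigO(M/n)\\
&=n\int_{\varphi'(a')}^{\tau_*}H_1+(\tfrac12-x)\,t\,h(y_1)+\bigO(M^2/n).
\end{align*}
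In the same way,
$$\sum_{j\in\calJ,\,j>m}H_2(j/n)=n\int_{\tau_*}^{\varphi'(b')}H_2-(\tfrac12-x)\,t\,h(y_2)+\bigO(M^2/n).$$
We add these and change variables by $\tau=\varphi'(y)$. As $\int_\Sigma h\varphi''=\sigma(\lambda)$, the terms of order $n$ in $\calG_n(t)$ cancel, and
\begin{equation}\label{Gsum}
\calG_n(t)=(\tfrac12-x)\kappa t+\int_\Sigma K[th]\,\varphi''\,dy+\bigO(M^3/n).
\end{equation}

It remains to identify the integral. Let $L(y)=\log\Delta Q(z)$, so that $\log\varphi''=y+L$ and
$$K[th]\,\varphi''=\frac t2(h''-h'L'-h')+\frac{t^2}2(h')^2.$$
For a function $g$ vanishing at $a$ and $b$ we have $\int_\Sigma g'=g(y_1)-g(y_2)$; in particular $\int_\Sigma h'=\kappa$. Using $\partial_y=\frac r2\partial_r$ to rewrite the boundary terms in $e_\lambda$ and $\hat v_\lambda$, we find
\begin{align*}
e_\lambda&=\frac12\int_\Sigma hL''+\frac12\int_\Sigma(h'-hL')'=\frac12\int_\Sigma(h''-h'L'),\\
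v_\lambda+\hat v_\lambda&=-\int_\Sigma hh''+\int_\Sigma(hh')'=\int_\Sigma(h')^2.
\end{align*}
The integral in \eqref{Gsum} is therefore $t(e_\lambda-\frac\kappa2)+\frac{t^2}2(v_\lambda+\hat v_\lambda)$, which proves the lemma.
\end{proof}

\subsection{The discrete part}
\begin{lem}\label{disc}
We have $\calD_n(t)-\calD_n(0)=\log\E\,e^{t\kappa X_n}+\bigO(M^3/n)$.
\end{lem}

\begin{proof}
For $k\in\Z$ we compare the two numbers
$$\beta_k=\log\frac{A_{m+k}(t)}{B_{m+k}(t)},\qquad \beta_k^*=(k-\tfrac12-\alpha)\log u+\kappa t.$$
The function $\varphi(y)-\tau_*y$ has the same value, and derivative zero, at $y_1$ and at $y_2$. Hence the choices $w=y_1$ and $w=y_2$ in Lemma \ref{well} give the same function $V$. Up to a common factor, $A_{m+k}(t)$ and $B_{m+k}(t)$ are the integrals of $e^{-nV+f}$ over $J_1$ and $J_2$, with $f(y)=(k-x)y+th(y)$. By \eqref{params}, we have $y_1-y_2=\log u$ and $\varphi''(y_2)/\varphi''(y_1)=u^{-1-2(\alpha-x)}$, so that
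$$f(y_1)-f(y_2)+\frac12\log\frac{\varphi''(y_2)}{\varphi''(y_1)}=\beta_k^*.$$
It now follows from \eqref{mass} that
\begin{equation}\label{near}
|\beta_k-\beta_k^*|\le C(M+|k|)^2/n,\qquad |k|\le\sqrt n.
\end{equation}

Let $d>0$ be the distance between $J_1$ and $J_2$. Raising $k$ by one multiplies the integrands by $e^y$, so $\beta_{k+1}\le\beta_k-d$ for every $k$. The same is true of $\beta_k^*$. Put $s_k=1$ for $k\ge1$ and $s_k=-1$ for $k\le0$. Since $\beta_0$ and $\beta_0^*$ are $\bigO(M)$ by \eqref{near}, we get
\begin{equation}\label{far}
\max\{s_k\beta_k,\,s_k\beta_k^*\}\le CM-d|k|,\qquad k\in\Z.
\end{equation}

By definition, $\calD_n(t)=\sum_{m+k\in\calJ}\log(1+e^{s_k\beta_k})$. We compare this with
$$\sum_{k\in\Z}\log(1+e^{s_k\beta_k^*})=\log P(u^{-\alpha}e^{\kappa t}),\qquad
P(\zeta):=\prod_{k\ge1}(1+\zeta u^{k-\frac12})(1+\zeta^{-1}u^{k-\frac12}).$$
Both sums contain all $k$ with $|k|\le\sqrt n$, and by \eqref{far} their other terms contribute $\bigO(e^{-c\sqrt n})$. The derivative of $\log(1+e^\beta)$ lies between $0$ and $\min\{1,e^\beta\}$. So \eqref{near} and \eqref{far} give
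\begin{align*}
|\calD_n(t)-\log P(u^{-\alpha}e^{\kappa t})|&\le\frac Cn\sum_{k\in\Z}(M+|k|)^2\min\{1,e^{CM-d|k|}\}+Ce^{-c\sqrt n}\\
&=\bigO(M^3/n).
\end{align*}

We finish with the easy half of the classical proof of Jacobi's triple product identity (see e.g.\ \cite{AAR}). The function $P$ is holomorphic in $\C\setminus\{0\}$, and shifting the index in the product shows that $P(\zeta)=u^{1/2}\zeta P(u\zeta)$. Its Laurent coefficients thus obey $p_{k+1}=u^{k+1/2}p_k$, whence $p_k=p_0u^{k^2/2}$. Consequently
$$\frac{P(u^{-\alpha}e^{\kappa t})}{P(u^{-\alpha})}=\frac{\sum_ku^{(k-\alpha)^2/2}e^{\kappa tk}}{\sum_ku^{(k-\alpha)^2/2}}=\E\,e^{t\kappa X_n},$$
and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
Inserting Lemmas \ref{gauss} and \ref{disc} in \eqref{decomp}, we obtain
$$F_{n,\lambda}(t)=te_\lambda+\frac{t^2}2(v_\lambda+\hat v_\lambda)+\log\E\,e^{t\kappa(X_n-x)}+\bigO(M^3/n).$$
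Since $\kappa(X_n-x)=Y_n+\hat e_\lambda$, this is \eqref{cgf}. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ACC} Ameur, Y., Charlier, C., Cronvall, J., \textit{The two-dimensional Coulomb gas: fluctuations through a spectral gap}, Arch. Ration. Mech. Anal. \textbf{249} (2025), Paper No. 63; arXiv:2210.13959.

\bibitem{ACC2} Ameur, Y., Charlier, C., Cronvall, J., \textit{Free energy and fluctuations in the random normal matrix model with spectral gaps}, Constr. Approx. (2025); arXiv:2312.13904.

\bibitem{AC} Ameur, Y., Cronvall, J., \textit{On fluctuations of Coulomb systems and universality of the Heine distribution}, arXiv:2411.10288.

\bibitem{AHM} Ameur, Y., Hedenmalm, H., Makarov, N., \textit{Random normal matrices and Ward identities}, Ann. Probab. \textbf{43} (2015), 1157--1201.

\bibitem{AAR} Andrews, G.E., Askey, R., Roy, R., \textit{Special Functions}, Cambridge University Press 1999.

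\bibitem{BLS} Bourgade, P., Le Doussal, P., Schehr, G., \textit{Linear statistics in the Coulomb gas: cumulants beyond rotational invariance}, arXiv:2610.33659.

\bibitem{BKS} Byun, S.-S., Kang, N.-G., Seo, S.-M., \textit{Partition functions of determinantal and Pfaffian Coulomb gases with radially symmetric potentials}, Commun. Math. Phys. \textbf{401} (2023), 1627--1663.

\bibitem{C} Charlier, C., \textit{Large gap asymptotics on annuli in the random normal matrix model}, Math. Ann. \textbf{388} (2024), 3529--3587.

\bibitem{DLMS} De Bruyne, B., Le Doussal, P., Majumdar, S.N., Schehr, G., \textit{Linear statistics for Coulomb gases: higher order cumulants}, arXiv:2310.16420.

\bibitem{J} Johansson, K., \textit{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. \textbf{91} (1998), 151--204.

\bibitem{KGB} Kasprzak, M.J., Giordano, R., Broderick, T., \textit{How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences}, arXiv:2209.14992.

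\bibitem{Ke} Kemp, A.W., \textit{Characterizations of a discrete normal distribution}, J. Statist. Plann. Inference \textbf{63} (1997), 223--229.

\bibitem{Ko} Kostlan, E., \textit{On the spectra of Gaussian matrices}, Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{N} Noda, K., \textit{Two-dimensional Coulomb gases with multiple outposts}, arXiv:2602.22184.

\bibitem{R} Rider, B., \textit{Deviations from the circular law}, Probab. Theory Related Fields \textbf{130} (2004), 337--367.

\bibitem{ST} Saff, E.B., Totik, V., \textit{Logarithmic Potentials with External Fields}, Springer 1997.

\bibitem{St} Stein, C., \textit{Approximate Computation of Expectations}, IMS Lecture Notes--Monograph Series \textbf{7}, 1986.

\end{thebibliography}
\end{document}
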